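\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rankoff}{\operatorname{rank}_{\mathrm{off}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A power saving for quadratic forms]{A power saving for translation
invariant quadratic forms, and dense sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integral quadratic form which is indefinite, translation invariant
and of off-diagonal rank at least five. Zhao showed that $f$ has a zero with
distinct coordinates in every set of primes up to $X$ of relative density at
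least $C_f(\log\log X)^{-1/80}$. We give a short proof which uses no information
about primes. It shows that any set of at least $C_fX^{1-c_f}$ positive integers
up to $X$ contains such a zero, where $c_f>0$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Roth \cite{Roth}, a subset of $[X]=\{1,\ldots,X\}$ free of
three-term arithmetic progressions has density $O(1/\log\log X)$. The primes are
too sparse for this bound to apply, and Green \cite{Green} developed a
transference argument to treat their dense subsets. That argument was carried
over to diagonal equations of higher degree by Browning and Prendiville
\cite{BP} and by Chow \cite{Chow}.

Our subject is the non-diagonal equation
\begin{align}\label{equation}
f(x_1,\ldots,x_s)=0,
\end{align}
in which $f(\mathbf{x})=\mathbf{x}M\mathbf{x}^T$ for a symmetric integer matrix
$M$. The form is \emph{indefinite} if it takes values of both signs. It is
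\emph{translation invariant} if $\mathbf{1}M=\mathbf{0}$, where
$\mathbf{1}=(1,\ldots,1)$, and in that case
\begin{align}\label{invariance}
f(b\mathbf{1}+d\mathbf{x})=d^2f(\mathbf{x}).
\end{align}
The \emph{off-diagonal rank} $\rankoff(f)$ is the largest order of a nonsingular
submatrix of $M$ whose row indices are disjoint from its column indices.

Liu \cite{Liu} counted the prime solutions of \eqref{equation}, essentially under
the hypothesis $\rankoff(f)\ge5$. For indefinite translation invariant forms
satisfying this hypothesis, Keil \cite{Keil,Keil2} showed that a set
$\mathcal{A}\subseteq[X]$ containing only the solutions $x_1=\cdots=x_s$ has
\begin{align*}
|\mathcal{A}|\ll_f X(\log X)^{-c}
\end{align*}
for a small $c>0$. This again does not reach the primes, for which Zhao
\cite[Theorem 1.1]{Zhao} obtained the following.

\begin{theorem}[Zhao]\label{thmprimes}
Let $f$ be indefinite and translation invariant, with $s\ge10$ and
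$\rankoff(f)\ge5$. Let $X\ge3$. If $\mathcal{A}\subseteq[X]$ is a set of primes in
which \eqref{equation} has no solution with pairwise distinct coordinates, then
\begin{align*}
\frac{|\mathcal{A}|}{X/\log X}\ll_f(\log\log X)^{-\frac1{80}}.
\end{align*}
\end{theorem}

We shall reach Theorem \ref{thmprimes} through a stronger statement, which turns
out to be easier to prove.

\begin{theorem}\label{thmintegers}
Let $f$ be as in Theorem \ref{thmprimes}. There is $c=c(f)>0$ with the following
property. If $\mathcal{A}\subseteq[X]$ is any set in which \eqref{equation} has
no solution with pairwise distinct coordinates, then
\begin{align*}
|\mathcal{A}|\ll_f X^{1-c}.
\end{align*}
\end{theorem}

The proof in \cite{Zhao} needs an asymptotic formula for prime solutions in short
intervals and residue classes, a restriction estimate based on the $W$-trick and
an upper bound sieve, and a density increment iteration. It calls on the theorems
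of Siegel--Walfisz and Bombieri--Vinogradov. Pei, Tan, Zhang and Zhao \cite{PTZZ}
have recently extended that approach to generic translation invariant forms in
eight variables, a case not covered here. By \eqref{invariance}, one can also pass
from bounds in Szemer\'edi's theorem to bounds for \eqref{equation}, as noted in
\cite{Keil}. To obtain Theorem \ref{thmprimes} in this way one must save more than
a logarithm for long progressions, which is a far deeper matter. In view of
Behrend's example \cite{Behrend}, this route cannot give Theorem
\ref{thmintegers}.

Our proof rests on two propositions. For a weight $g:[N]\to[0,\infty)$, put
\begin{align*}
\nu(g)=\sum_{\substack{\mathbf{x}\in[N]^s\\ f(\mathbf{x})=0}}g(x_1)\cdots g(x_s).
\end{align*}
The first proposition concerns the constant weight and is classical.

\begin{proposition}\label{propcount}
Let $f$ be as in Theorem \ref{thmprimes}, and let $N\ge1$. Then
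$\nu(1)\gg_fN^{s-2}$. The number of solutions of \eqref{equation} in $[N]^s$ with
two equal coordinates is $O_f(N^{s-5/2})$.
\end{proposition}

Write $\E$ for the average over a finite set. We call $g:[N]\to[0,\infty)$
\emph{$\eps$-spread} if
\begin{align}\label{spread}
\E_{x\in[N]}\,g(x)=1\quad\text{and}\quad
\E_{x\in P}\,g(x)\le\big(N/|P|\big)^{\eps}
\end{align}
for every arithmetic progression $P\subseteq[N]$. Progressions are always
nonempty, and a single point counts as one. The second proposition says that such
a weight sees nearly the expected number of solutions.

\begin{proposition}\label{propcompare}
Suppose that $\rankoff(f)\ge5$ and $0<\eps\le\eps_0:=1/(20s)$. For every $N\ge1$
and every $\eps$-spread weight $g$ on $[N]$,
\begin{align*}
|\nu(g)-\nu(1)|\ll_f\eps^{9/20}N^{s-2}.
\end{align*}
The implied constant is independent of $\eps$.
\end{proposition}

Every nonempty set $\mathcal{A}$ becomes $\eps$-spread on a progression $P$
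maximizing $|\mathcal{A}\cap P|/|P|^{1-\eps}$. If $\mathcal{A}$ has no solution
with distinct coordinates, the two propositions force this progression to have
bounded length, and Theorem \ref{thmintegers} follows.

The closest earlier work is that of Lott, Magyar and Ponagandla \cite{LMP}, who
proved a power saving for subsets of $[N]^d$, with $d$ large, containing no
similar copy of a given simplex, and deduced a result for the prime lattice. The
overall scheme used here appears in their paper. An extremal choice gives an upper
bound like \eqref{spread}, this bounds the variance of the local densities, and an
$L^2$ estimate for the exponential sum is applied after smoothing at a scale
depending on the frequency. They also suggest trying their method on other
translation invariant quadratic systems. We carry this out for \eqref{equation},
with one simplification: we smooth by averaging over the cells of a partition
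rather than by convolution. The smoothed weight is again a function of mean one on
$[N]$, and a single estimate handles it at every frequency. There is thus no
division into major and minor arcs, and no Gauss sum or oscillatory integral
occurs.

That estimate, Lemma \ref{lemmabilinear}, is the bilinear bound of Liu \cite{Liu}
and Keil \cite[Section 3]{Keil}, with the logarithms removed by the Fej\'er
kernel. The word ``spread'', and the practice of making all density increments at
the outset, come from \cite{ALWZ,KM}. No result of the papers mentioned so far is
assumed. Apart from elementary number theory, we use only three textbook facts on
quadratic forms, which are stated in Section 3.

\vskip3mm

Section 2 contains the bilinear estimate. Propositions \ref{propcount} and
\ref{propcompare} are proved in Sections 3 and 4 respectively, and the two
theorems in Section 5.

\vskip3mm

We put $e(z)=e^{2\pi iz}$, and $\|\theta\|$ is the distance from $\theta$ to the
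nearest integer. Euler's function is denoted by $\phi$. In an average with no
stated range, each coordinate runs over $[N]$, and $\|g\|_2^2=\E_x|g(x)|^2$.
Implied constants may depend on the quadratic form in question, but never on $N$,
$\alpha$, $\eps$ or the weights.

\section{Preparations}

By Dirichlet's theorem, each $\alpha\in[0,1]$ can be written as
\begin{align}\label{dirichlet}
\alpha=\frac aq+\beta,\qquad 1\le q\le N,\quad(a,q)=1,\quad|\beta|\le\frac1{qN}.
\end{align}
We fix the representation with the least $q$, and then the least $a$, and define
\begin{align*}
H=H(\alpha)=q(1+N^2|\beta|).
\end{align*}
Thus $1\le q\le H\le2N$. Each $q$ occurs with $O(q)$ values of $a$, so for
$\sigma>1$ we have
\begin{align}\label{moment}
\int_0^1H(\alpha)^{-\sigma}d\alpha
\ll\sum_{q\le N}q^{1-\sigma}\int_{-\infty}^{\infty}
\frac{d\beta}{(1+N^2|\beta|)^{\sigma}}
\ll_\sigma N^{-2}\sum_{q\le N}q^{1-\sigma}.
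\end{align}

We use the Fej\'er kernel in the normalization
\begin{align}\label{fejer}
\Phi(\theta)=\frac1N\sum_{|u|<2N}\Big(2-\frac{|u|}N\Big)e(u\theta)
=\Big(\frac{\sin2\pi N\theta}{N\sin\pi\theta}\Big)^2
\ll\frac1{(1+N\|\theta\|)^{2}}.
\end{align}

\begin{lemma}\label{lemmafejer}
For $C\ge1$ and $\alpha\in[0,1]$, we have
\begin{align*}
\frac1N\sum_{|h|\le CN}\Phi(\alpha h)\ll_C H^{-1}.
\end{align*}
\end{lemma}

\begin{proof}
Cut $\mathbb{R}/\mathbb{Z}$ into $2N$ half-open arcs of length $1/(2N)$, and cut
the range of $h$ into $O(C)$ intervals of length at most $N/2$. Suppose that
$h,h'$ lie in the same interval and that $\alpha h,\alpha h'$ lie in the same arc.
By \eqref{dirichlet}, their difference $t=h-h'$ satisfies
\begin{align*}
|\beta t|\le\frac1{2q}\quad\text{and}\quad\|\alpha t\|<\frac1{2N}\le\frac1{2q}.
\end{align*}
Hence $\|at/q\|<1/q$, so that $q\mid t$. It follows that
$|\beta t|=\|\alpha t\|<1/(2N)$. Together with $|t|\le N/2$, this gives
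$|t|(1+N^2|\beta|)\le N$. In other words, $t/q$ is an integer of absolute value at
most $N/H$. Since $H\le2N$, each arc contains $\alpha h$ for $O_C(N/H)$ values of
$h$. By \eqref{fejer}, the suprema of $\Phi$ on the arcs have sum $O(1)$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{lemmabilinear}
Let $F$ be an integral quadratic form in $n$ variables with
$\rankoff(F)\ge r\ge1$. For $\alpha\in[0,1]$ and $g_1,\ldots,g_n:[N]\to\C$, we
have
\begin{align*}
\big|\E_{\mathbf{x}}\,g_1(x_1)\cdots g_n(x_n)e\big(\alpha F(\mathbf{x})\big)\big|
\ll_FH^{-r/2}\,\|g_1\|_2\cdots\|g_n\|_2.
\end{align*}
\end{lemma}

\begin{proof}
After reordering the variables, we may write
$\mathbf{x}=(\mathbf{u},\mathbf{v},\mathbf{w})$, with
$\mathbf{u},\mathbf{v}\in[N]^r$, and
\begin{align*}
F(\mathbf{x})=\mathbf{v}B\mathbf{u}^T+F_1(\mathbf{u},\mathbf{w})
+F_2(\mathbf{v},\mathbf{w}),
\end{align*}
where $B$ is a nonsingular $r\times r$ integer matrix. Fix $\mathbf{w}$ and put
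\begin{align*}
G(\mathbf{v})&=g_{r+1}(v_1)\cdots g_{2r}(v_r)
e\big(\alpha F_2(\mathbf{v},\mathbf{w})\big),\\
R&=\E_{\mathbf{u}}\big|\E_{\mathbf{v}}\,G(\mathbf{v})
e(\alpha\mathbf{v}B\mathbf{u}^T)\big|^2.
\end{align*}
By Cauchy's inequality, the average over $\mathbf{u}$ and $\mathbf{v}$ in the
lemma has absolute value at most
\begin{align}\label{cauchy}
\|g_1\|_2\cdots\|g_r\|_2\,R^{1/2}\prod_{i>2r}|g_i(x_i)|.
\end{align}

The coefficients $2-|u|/N$ in \eqref{fejer} are positive, and at least $1$ on
$[N]$. We insert them in $R$ for each $u_i$, extend the range to $|u_i|<2N$, and
open the square. Writing $\mathbf{h}=(\mathbf{v}-\mathbf{v}')B$, we obtain
\begin{align*}
R\le\E_{\mathbf{v},\mathbf{v}'}\,|G(\mathbf{v})G(\mathbf{v}')|
\prod_{i=1}^r\Phi(\alpha h_i)
\le\E_{\mathbf{v}}\Big(|G(\mathbf{v})|^2\,\E_{\mathbf{v}'}
\prod_{i=1}^r\Phi(\alpha h_i)\Big).
\end{align*}
The second step uses $2|yz|\le|y|^2+|z|^2$ and the fact that $\Phi$ is even and
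nonnegative. For fixed $\mathbf{v}$, the map $\mathbf{v}'\mapsto\mathbf{h}$ is
injective, and $|h_i|\le CN$ for some $C=C(F)$. By Lemma \ref{lemmafejer}, the
inner average is therefore $O(H^{-r})$, whence
\begin{align*}
R^{1/2}\ll H^{-r/2}\|g_{r+1}\|_2\cdots\|g_{2r}\|_2.
\end{align*}
It remains to average \eqref{cauchy} over $\mathbf{w}$ and use
$\E|g_i|\le\|g_i\|_2$.
\end{proof}

\section{Proof of Proposition \ref{propcount}}

The lower bound is usually derived from the circle method (see
\cite[Sections 2--3]{Keil}). We deduce it instead from the following facts, which
may be found in \cite[Chapters I and IV]{Serre}.
\begin{itemize}
\item[(i)] (Meyer) A nondegenerate indefinite quadratic form over $\Q$ in at least
five variables has a nontrivial rational zero.
\item[(ii)] A quadratic form over $\F_p$ in three variables has a nontrivial zero.
\item[(iii)] Over a field of characteristic other than $2$, a nondegenerate
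quadratic form with a nontrivial zero is equivalent to $z_1z_2$ plus a diagonal
form in the remaining variables.
\end{itemize}

\vskip3mm

\noindent{\it Proof of Proposition \ref{propcount}}.
Put $n=s-2$. The form $f$ is indefinite and has rank at least five. We apply (i)
and (iii) to its nondegenerate part and clear denominators. This produces a
nonsingular integer matrix $T$ such that $f\big((u,v,\mathbf{w})T\big)$ is a
constant multiple of
\begin{align*}
uv-Q(\mathbf{w}),\qquad Q(\mathbf{w})=c_1w_1^2+\cdots+c_nw_n^2,
\end{align*}
where the $c_i$ are integers and $D=2|c_1c_2c_3|\ne0$.

Let $p\nmid D$ be prime. By (ii) and (iii), the form $Q$ is equivalent over $\F_p$
to $z_1z_2+Q_1(z_3,\ldots,z_n)$ for some form $Q_1$. The latter expression has
$(p-1)p^{n-2}$ zeros with $z_1\ne0$. These are nonsingular, so by Hensel's lemma
each gives $p^{(k-1)(n-1)}$ zeros of $Q$ modulo $p^k$, making
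$\phi(p^k)p^{k(n-2)}$ in all. By the Chinese remainder theorem, for each $u\ge1$
coprime to $D$ there are at least $\phi(u)u^{n-2}$ vectors $\mathbf{w}\in[u]^n$
with $u\mid Q(\mathbf{w})$.

If $u\le Y$, then for each such vector the integer $v=Q(\mathbf{w})/u$ is $O(Y)$.
For large $Y$, the number of integer zeros of $f$ with all coordinates $O(Y)$ is
therefore at least
\begin{align*}
\sum_{\substack{Y/2<u\le Y\\(u,D)=1}}\phi(u)u^{n-2}\gg Y^{n},
\end{align*}
by the elementary formula
\begin{align*}
\sum_{\substack{u\le Y\\(u,D)=1}}\phi(u)\sim\frac{3Y^2}{\pi^2}
\prod_{p\mid D}\frac p{p+1}.
\end{align*}
Take $Y$ to be a small constant multiple of $N$, and translate these zeros by
$\lceil N/2\rceil\mathbf{1}$ into $[N]^s$. By \eqref{invariance}, we obtain
$\nu(1)\gg N^{s-2}$ for large $N$. For bounded $N$, the solution $\mathbf{1}$
suffices.

Next fix $i\ne j$, and let $F$ be the form in $s-1$ variables obtained from $f$ by
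setting $x_j=x_i$. Take a nonsingular $5\times5$ submatrix of $M$ with disjoint
row and column indices. At most two of its ten rows and columns are indexed by $i$
or $j$. Deleting them leaves a block of rank at least three which the substitution
does not affect, so $\rankoff(F)\ge3$. By Lemma \ref{lemmabilinear} and
\eqref{moment}, the number of zeros of $F$ in $[N]^{s-1}$ is
\begin{align*}
N^{s-1}\int_0^1\E_{\mathbf{x}}\,e\big(\alpha F(\mathbf{x})\big)d\alpha
\ll N^{s-1}\int_0^1H^{-3/2}d\alpha\ll N^{s-5/2}.
\end{align*}
Summing over $i$ and $j$ proves the second assertion. \qed

\section{Comparison estimate: averaging over progressions}

For a weight $g$ on $[N]$, we define
\begin{align*}
S_g(\alpha)=\E_{\mathbf{x}}\,g(x_1)\cdots g(x_s)e\big(\alpha f(\mathbf{x})\big).
\end{align*}

\begin{lemma}\label{lemmapointwise}
Under the hypotheses of Proposition \ref{propcompare}, for every $\alpha\in[0,1]$
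we have
\begin{align*}
|S_g(\alpha)-S_1(\alpha)|\ll\eps^{9/20}H^{-9/4}.
\end{align*}
\end{lemma}

\begin{proof}
Let $q$ and $\beta$ be as in \eqref{dirichlet}, and put
\begin{align}\label{parameters}
K=\lceil H^4/\eps\rceil,\qquad m=qK\le2H^5/\eps.
\end{align}
Cut $(0,N]$ into $K$ half-open intervals of length $N/K$, and split the integers
in each interval into residue classes modulo $q$. The nonempty pieces, which we
call \emph{cells}, partition $[N]$ into at most $m$ progressions. (If $K\ge N$,
the cells are single points.) Let $\tilde g$ be the function whose value on each
cell is the average of $g$ over that cell.

We first replace $g$ by $\tilde g$. If $\mathbf{x}$ and $\mathbf{y}$ lie in the
same product of $s$ cells, then $f(\mathbf{x})-f(\mathbf{y})$ is divisible by $q$
and is $O(N^2/K)$. Hence
\begin{align*}
\big|e\big(\alpha f(\mathbf{x})\big)-e\big(\alpha f(\mathbf{y})\big)\big|
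\ll|\beta|N^2/K\le\eps H^{-3}.
\end{align*}
The functions $\prod_ig(x_i)$ and $\prod_i\tilde g(x_i)$ have the same sum over
every product of cells, and both are nonnegative with mean one on $[N]^s$.
Consequently
\begin{align}\label{replace}
|S_g(\alpha)-S_{\tilde g}(\alpha)|\ll\eps H^{-3}.
\end{align}

We now compare $\tilde g$ with $1$. With $P$ running over the cells,
\eqref{spread} and the concavity of $t\mapsto t^{2\eps}$ give
\begin{align}\label{norm}
\|\tilde g\|_2^2\le\sum_P\frac{|P|}N\Big(\frac N{|P|}\Big)^{2\eps}
\le\Big(\sum_P1\Big)^{2\eps}\le m^{2\eps}.
\end{align}
The function $\tilde g$ has mean one, and $t\mapsto m^{2t}-1$ is convex and
vanishes at $0$. Therefore
\begin{align}\label{variance}
\|\tilde g-1\|_2^2=\|\tilde g\|_2^2-1\le m^{2\eps}-1
\le\frac{\eps}{\eps_0}\,m^{2\eps_0}.
\end{align}
We apply Lemma \ref{lemmabilinear}, with $F=f$ and $r=5$, to each term on the
right of the identity
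\begin{align*}
\tilde g(x_1)\cdots\tilde g(x_s)-1
=\sum_{j=1}^s\tilde g(x_1)\cdots\tilde g(x_{j-1})\big(\tilde g(x_j)-1\big).
\end{align*}
Since $s\eps_0=1/20$, the bounds \eqref{norm}, \eqref{variance} and
\eqref{parameters} yield
\begin{align*}
|S_{\tilde g}(\alpha)-S_1(\alpha)|\ll\eps^{1/2}m^{1/20}H^{-5/2}
\ll\eps^{9/20}H^{-9/4}.
\end{align*}
Adding \eqref{replace}, we obtain the lemma.
\end{proof}

\noindent{\it Proof of Proposition \ref{propcompare}}.
By orthogonality, $\nu(g)=N^s\int_0^1S_g(\alpha)d\alpha$, and likewise for the
weight $1$. Lemma \ref{lemmapointwise} and \eqref{moment} now give
\begin{align*}
|\nu(g)-\nu(1)|\ll\eps^{9/20}N^s\int_0^1H^{-9/4}d\alpha
\ll\eps^{9/20}N^{s-2}\sum_{q\le N}q^{-5/4},
\end{align*}
and the last sum is bounded. \qed

\section{The extremal progression argument}

By Propositions \ref{propcount} and \ref{propcompare}, we can fix
$\eps\in(0,\eps_0]$, depending only on $f$, so small that
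\begin{align}\label{lower}
\nu(g)\ge\tfrac12\nu(1)\gg N^{s-2}
\end{align}
for every $N\ge1$ and every $\eps$-spread weight $g$ on $[N]$.

\vskip3mm

\noindent{\it Proof of Theorem \ref{thmintegers}}.
We may suppose that $\mathcal{A}$ is nonempty. Among all progressions
$P\subseteq[X]$, choose one for which $|\mathcal{A}\cap P|/|P|^{1-\eps}$ is
largest. Write it as $\{b+dx:x\in[N]\}$ with $d\ge1$, and put
\begin{align*}
\mathcal{B}=\{x\in[N]:\ b+dx\in\mathcal{A}\},\qquad
g=\frac N{|\mathcal{B}|}\,1_{\mathcal{B}}.
\end{align*}
For every progression $P\subseteq[N]$, maximality gives
\begin{align*}
\frac{|\mathcal{B}\cap P|}{|P|^{1-\eps}}\le\frac{|\mathcal{B}|}{N^{1-\eps}},
\end{align*}
which says precisely that $g$ is $\eps$-spread. In particular $g\le N^\eps$, as we
see by taking $P$ to be a single point.

By \eqref{invariance} and the hypothesis on $\mathcal{A}$, every solution of
\eqref{equation} in $\mathcal{B}^s$ has two equal coordinates. It follows from
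\eqref{lower} and Proposition \ref{propcount} that
\begin{align*}
N^{s-2}\ll\nu(g)\ll N^{s\eps}N^{s-5/2}\le N^{s-2-9/20}.
\end{align*}
Thus $N\ll1$. Comparing the chosen progression with $[X]$ itself, we conclude that
\begin{align*}
\frac{|\mathcal{A}|}{X^{1-\eps}}\le\frac{|\mathcal{B}|}{N^{1-\eps}}
\le N^{\eps}\ll1.
\end{align*}
The theorem therefore holds with $c=\eps$. \qed

\vskip3mm

\noindent{\it Proof of Theorem \ref{thmprimes}}.
Theorem \ref{thmintegers} gives
\begin{align*}
\frac{|\mathcal{A}|}{X/\log X}\ll_fX^{-c}\log X\ll_f(\log\log X)^{-\frac1{80}},
\end{align*}
since $c>0$ depends only on $f$. \qed

\end{document}
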